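\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Ord}{\mathbf{Ord}}
\newcommand{\wfs}{{\normalfont\textsc{wfs}}}
\newcommand{\ofs}{{\normalfont\textsc{ofs}}}
\newcommand{\lofs}{{\normalfont\textsc{lofs}}}
\newcommand{\kz}{{\normalfont\textsc{kz}}}
\newcommand{\zfc}{{\normalfont\textsc{zfc}}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ult}{Ult}

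\begin{document}
\title{Fibrantly generated factorisations and measurable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18A32, 03E55. Secondary 18C35, 03E35, 03E45.}
\keywords{weak factorisation system, orthogonal factorisation system, lax
orthogonal factorisation system, fibrant generation, Mitchell order.}

\begin{abstract}
We study the dual of the small object argument in locally presentable
categories. We prove that the assertion that every set of morphisms fibrantly
generates a weak factorisation system is equiconsistent with the existence of a
proper class of measurable cardinals $\kappa$ of Mitchell order $\kappa^{++}$.
All of this strength is present in one instance, the homomorphism of commutative
rings $\Z[t]/(t^3-t^2-2)\to\F$ that kills $t$. Fibrant generation of orthogonal
factorisation systems also requires measurable cardinals, while that of lax
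orthogonal factorisation systems fails outright.
\end{abstract}
\maketitle

\section{Introduction}

A factorisation system can be specified from either side. If one prescribes a
set of morphisms for the left class, in a locally presentable category, the
small object argument supplies the factorisations. This is so for weak
factorisation systems (\wfs s), where lifting problems have solutions, and for
orthogonal ones (\ofs s), where the solutions are unique. It is also so for the
lax orthogonal factorisation systems (\lofs s) of Clementino and
L\'opez~Franco~\cite{CLF16,CLF}, where there are least solutions;
see~\cite{LF}.

Many systems, however, are naturally specified from the right. Cassidy, H\'ebert
and Kelly~\cite{CHK} built \ofs s out of their fibrant objects, and it follows
from their work that any set of objects of a locally presentable category
generates an \ofs\ in this way. One of the main themes of~\cite{CLF} is the lax
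version of this process. There a lax idempotent monad is called \emph{fibrantly
\kz-generating} when its algebras determine a \lofs, and sufficient conditions
for this are given.

The present paper deals with the general problem, in which the generators are
morphisms instead of objects. A set of morphisms $\M$ determines the class
$\mathcal L$ of morphisms that lift against $\M$, and this in turn determines a
right class $\mathcal R$. We say that $\M$ \emph{fibrantly generates} a
factorisation system if every morphism has an
$(\mathcal L,\mathcal R)$-factorisation. One can always run the small object
argument backwards, obtaining a transfinite tower of pullbacks. The difficulty
is that the objects of a locally presentable category are rarely small in the
opposite category, so there is no evident reason for the tower to stop.

Our main result (Theorem~\ref{thm:main}) finds the exact strength of the
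assertion that the factorisations always exist. Write $o(\kappa)$ for the
Mitchell order of a cardinal $\kappa$. We prove that the following three
statements are \emph{equiconsistent} over \zfc.
\begin{itemize}
\item Every set of morphisms in every locally presentable category fibrantly
  generates a \wfs\ and an \ofs.
\item The homomorphism
  \begin{equation}\label{eq:g}
    g\colon\Z[t]/(t^3-t^2-2)\longrightarrow\F\qquad t\mapsto0
  \end{equation}
  fibrantly generates a \wfs\ on the category of commutative rings.
\item There is a proper class of measurable cardinals $\kappa$ with
  $o(\kappa)\geq\kappa^{++}$.
\end{itemize}
Asking only for the factorisation of $\Z\to\F$ with respect to $g$ corresponds
to having one such cardinal. This lifting problem about rings is therefore
equiconsistent with the failure of the Singular Cardinal Hypothesis
(Corollary~\ref{cor:sch}).

Some dependence on set theory was known. Eklof and Shelah~\cite{ES} forced an
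abelian group with no precover by Whitehead groups, and in their model
$\mathbb Q\to\mathbb Q/\Z$ does not fibrantly generate a \wfs. This gives no
lower bound in terms of large cardinals. Cox~\cite{Cox} showed, relative to
Vop\v enka's principle, that all cotorsion pairs of abelian groups may be
complete, and asked whether large cardinals are needed. Our theorem answers the
analogous question for locally presentable categories, though not the one for
abelian groups. Cox and Rosick\'y~\cite{CR} proved from Vop\v enka's principle
that the objects projective with respect to a set of morphisms form an accessible
category, and that this accessibility has large cardinal strength. Related
existence problems have been settled with supercompact cardinals~\cite{BCMR}, and
with the weak Vop\v enka principle and its fragments~\cite{Wilson,CG}. All these
hypotheses are much stronger, in consistency, than the one above. For fibrant
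generation in Homotopy Theory see~\cite{BHKKRS}.

After describing the tower in \S\ref{sec:fib}, we show that it stops at any
large enough cardinal with a certain capturing property (\S\ref{sec:capt}). For
the converse, we attach a ring to each Stone space equipped with a not
necessarily continuous endomap (\S\ref{sec:ring}). The lifting problems of this
ring against $g$ are the points of the space, and their solutions are countably
complete ultrafilters. The existence of factorisations then forces \emph{every}
ultrafilter on a certain set to be a countably complete limit of bounded ones
(\S\ref{sec:weak}).

The same rings show that $g$ cannot fibrantly generate an \ofs\ unless there is a
measurable cardinal (\S\ref{sec:orth}). Thus the theorem of Cassidy, H\'ebert and
Kelly cannot be extended in \zfc\ from objects to morphisms. We do not determine
the exact strength of the orthogonal statement taken on its own. For \lofs s no
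large cardinal helps, as a morphism of finite ordered graphs shows
(\S\ref{sec:lax}).

The body of the paper uses little set theory beyond ultrapowers. The arguments
that need the core model are collected in Appendix~\ref{sec:core}.

\section{Fibrant generation}\label{sec:fib}

\subsection{Lifting properties}

We write $\ell\pitchfork r$ when each commutative square $(h,k)\colon\ell\to r$
has a diagonal filler, and $\ell\perp r$ when it has exactly one. For a class of
morphisms $\M$, the classes ${}^\pitchfork\M$, $\M^\pitchfork$, ${}^\perp\M$ and
$\M^\perp$ have their usual meaning.

\begin{df}
An \emph{$\M$-factorisation} of $f$ is a factorisation $f=r\cdot\ell$ with
$\ell\in{}^\pitchfork\M$ and $r\in({}^\pitchfork\M)^\pitchfork$. We say that $\M$
\emph{fibrantly generates a} \wfs\ if every morphism has an $\M$-factorisation.
It \emph{fibrantly generates an} \ofs\ if the same holds with $\perp$ in place
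of $\pitchfork$.
\end{df}

\begin{lemma}\label{l:diag}
In a category with pullbacks and pushouts, let $\M'$ consist of the morphisms
$E\to B$ of $\M$ together with their diagonals $E\to E\times_BE$. If $\M'$
fibrantly generates a \wfs, then $\M$ fibrantly generates an \ofs.
\end{lemma}
\begin{proof}
A square from $\ell$ to the diagonal of $m$ amounts to two fillers of one square
from $\ell$ to $m$, and it has a filler precisely when these two coincide. Hence
${}^\pitchfork\M'={}^\perp\M$; call this class $\mathcal L$. Like any class of
the form ${}^\perp\M$, it contains the codiagonal of each of its members. By the
dual of the first observation, $\mathcal L^\pitchfork=\mathcal L^\perp$.
\end{proof}

\subsection{The tower of a morphism}

Let $\M$ be a set of morphisms $m\colon E_m\to B_m$ in a complete category, and
let $f\colon X\to Y$ be a morphism. We define an inverse system
$p_{\beta,\alpha}\colon W_\beta\to W_\alpha$, indexed by the ordinals, with a
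cone $\ell_\alpha\colon X\to W_\alpha$.

Start with $W_0=Y$ and $\ell_0=f$, and take limits at limit ordinals. At a
successor, form the pullback below, where the products range over all $m\in\M$
and all squares $(h,k)\colon\ell_\alpha\to m$.
\begin{equation}
\xymatrix{
W_{\alpha+1}\ar[r]\ar[d]_{p_{\alpha+1,\alpha}}\ar@{}[dr]|{\mathrm{pb}}&
\prod E_m\ar[d]^{\prod m}\\
W_\alpha\ar[r]_-{(k)}&\prod B_m}
\end{equation}
The morphism $\ell_{\alpha+1}$ is the one induced by $\ell_\alpha$ and the
family $(h)$.

\begin{lemma}\label{l:tower}
Each $p_{\alpha,0}$ belongs to $({}^\pitchfork\M)^\pitchfork$. Furthermore, for
each $m\in\M$ and each square $(h,k)\colon\ell_\alpha\to m$ there is a morphism
$d\colon W_{\alpha+1}\to E_m$ with $d\cdot\ell_{\alpha+1}=h$ and
$m\cdot d=k\cdot p_{\alpha+1,\alpha}$.
\end{lemma}
\begin{proof}
The class $({}^\pitchfork\M)^\pitchfork$ contains $\M$ and is closed under
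products, pullbacks and limits of continuous towers. For $d$ take the projection
indexed by the given square.
\end{proof}

Therefore $f$ has an $\M$-factorisation as soon as some $\ell_\alpha$ lies in
${}^\pitchfork\M$.

\section{Capturing cardinals}\label{sec:capt}

In this section we give a condition on a cardinal $\kappa$ that makes towers stop
at stage $\kappa$.

A countably complete ultrafilter $U$ gives an elementary embedding
$j\colon V\to M=\Ult(V,U)$ of the universe into a transitive class, which we call
an \emph{ultrapower embedding}. If $U$ is a normal measure on $\kappa$, then $j$
fixes $V_\kappa$ pointwise, $j(\kappa)>\kappa+1$ and $V_{\kappa+1}\subseteq M$.
The \emph{Mitchell order} on the normal measures on $\kappa$ puts $U'$ below $U$
if $U'\in\Ult(V,U)$. It is well-founded, and its height is denoted by
$o(\kappa)$.

\begin{df}
A cardinal $\kappa$ is \emph{capturing} if each subset of $V_{\kappa+1}$ belongs
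to $\Ult(V,U)$ for some normal measure $U$ on $\kappa$.
\end{df}

This is the local capturing property $\mathrm{LCP}(\kappa,2^\kappa)$ of Habi\v c
and Honz\'ik~\cite{HH}. By an argument that goes back to Solovay, it holds
whenever $\kappa$ is $(\kappa+2)$-strong.

\begin{rmk}\label{rmk:order}
A capturing cardinal has $o(\kappa)\geq\kappa^{++}$. Indeed, any $\kappa^+$
normal measures on $\kappa$ can be coded by one subset of $V_{\kappa+1}$, so they
have a common strict upper bound in the Mitchell order.
\end{rmk}

The morphism $s$ in the next proof is modelled on the one that Wilson uses to
derive the semi-weak Vop\v enka principle in~\cite[\S1]{Wilson}. What allows a
weaker hypothesis here is that the embedding $j$ may depend on the lifting
problem.

\begin{prop}\label{prop:stop}
Let $\C$ be a full subcategory of $[\mathcal A^{\mathrm{op}},\mathbf{Set}]$
closed under limits, $\M$ a set of morphisms of $\C$ and $f\colon X\to Y$ a
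morphism of $\C$. If $\kappa$ is capturing and $\mathcal A,\M,f\in V_\kappa$,
then $f=p_{\kappa,0}\cdot\ell_\kappa$ is an $\M$-factorisation.
\end{prop}
\begin{proof}
Build the tower up to stage $\kappa$ with the standard limits of presheaves. As
$\kappa$ is inaccessible, the part of the tower up to any $\alpha<\kappa$ belongs
to $V_\kappa$. The elements of $W_\kappa$ are the compatible sequences
$w=(w_\alpha)_{\alpha<\kappa}$, and these lie in $V_{\kappa+1}$.

We must find a filler for a given square $(h,k)\colon\ell_\kappa\to m$ with
$m\in\M$. The morphism $k\colon W_\kappa\to B_m$ can be coded by a subset of
$V_{\kappa+1}$. Choose a normal measure on $\kappa$ whose ultrapower embedding
$j\colon V\to M$ has $k\in M$.

Applying $j$ to the tower we obtain a tower
$(W^*_\alpha,p^*_{\beta,\alpha},\ell^*_\alpha)$, indexed by the ordinals up to
$j(\kappa)$. Since $j$ fixes $\mathcal A$, $\M$ and $f$, this is the tower of $f$
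as computed in $M$. It agrees with the original one below $\kappa$. It also
agrees at $\kappa$, because $V_{\kappa+1}\subseteq M$. Thus $(h,k)$ is, in $M$, a
square $\ell^*_\kappa\to m$, and Lemma~\ref{l:tower} provides
$d\colon W^*_{\kappa+1}\to E_m$ with
\begin{equation}\label{eq:d}
d\cdot\ell^*_{\kappa+1}=h\qquad m\cdot d=k\cdot p^*_{\kappa+1,\kappa}.
\end{equation}
Now define
\begin{equation}
s\colon W_\kappa\longrightarrow W^*_{\kappa+1}\qquad
s(w)=p^*_{j(\kappa),\kappa+1}(j(w)).
\end{equation}
This is a morphism of presheaves because $j$ fixes the morphisms of $\mathcal A$,
and $s\cdot\ell_\kappa=\ell^*_{\kappa+1}$ because $j$ fixes the elements of $X$.
For $\alpha<\kappa$, the component of $j(w)$ at $\alpha$ is
$j(w_\alpha)=w_\alpha$, so $p^*_{\kappa+1,\kappa}\cdot s=1$. It follows
from~\eqref{eq:d} that $d\cdot s$ is the required filler.
\end{proof}

\begin{thm}\label{thm:exist}
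If there is a proper class of capturing cardinals, then every set of morphisms in
a locally presentable category fibrantly generates a \wfs\ and an \ofs.
\end{thm}
\begin{proof}
A locally presentable category is equivalent to a full reflective subcategory of
a presheaf category~\cite[Thm.~1.46]{AR}. Apply Proposition~\ref{prop:stop} and
Lemma~\ref{l:diag}.
\end{proof}

\section{A homomorphism of commutative rings}\label{sec:ring}

We now turn to the converse. Rings are commutative and unital.

The polynomial $t^3-t^2-2$ has no rational root and exactly one real root. Hence
\begin{equation}
E=\Z[t]/(t^3-t^2-2)
\end{equation}
has exactly one homomorphism to $\mathbb R$. It is injective, and we treat it as
an inclusion. There are two homomorphisms $g,g'\colon E\to\F$, given by $g(t)=0$
and $g'(t)=1$. The pair $(g,g')\colon E\to\F\times\F$ is surjective, with kernel
$J=(2,t^2-t)$. Since $(t^2-t)^2=2(t-1)$, we have $J^2\subseteq2E$.

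A ring $P$ will be called \emph{$g$-projective} if each homomorphism $P\to\F$
lifts along $g$, ie if $(\Z\to P)\pitchfork g$.

\begin{df}
Let $S$ be a Stone space and $\sigma\colon S\to S$ an arbitrary function. Denote
by $A(S,\sigma)$ the subring of $E^S$ formed by those functions $h\colon S\to E$
such that
\begin{equation}
g\cdot h\colon S\to\F\text{ is continuous}\qquad\text{and}\qquad
g'\cdot h=g\cdot h\cdot\sigma.
\end{equation}
\end{df}

Each $p\in S$ gives a homomorphism $A(S,\sigma)\to\F$, namely $h\mapsto g(h(p))$,
which we also denote by $p$. If $U$ is a countably complete ultrafilter on the
set $S$, then each $h\in E^S$ is constant on a member of $U$, because $E$ is
countable. Taking this constant value defines a homomorphism
$\ev_U\colon A(S,\sigma)\to E$. We write $\lim U$ for the limit of $U$ in the
compact space $S$, and $\sigma(U)$ for the image ultrafilter.

The second part of the next lemma is a variant of the classical description of
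the homomorphisms out of $\Z^S$ due to \L o\'s and Eda; see~\cite{EM}.

\begin{lemma}\label{l:points}
Let $A=A(S,\sigma)$.
\begin{enumerate}
\item The homomorphisms $A\to\F$ correspond bijectively to the points of $S$.
\item Each homomorphism $A\to E$ is $\ev_U$ for a countably complete ultrafilter
  $U$ on $S$.
\item $g\cdot\ev_U=\lim U$ and $g'\cdot\ev_U=\lim\sigma(U)$.
\end{enumerate}
In particular, $A$ is $g$-projective.
\end{lemma}
\begin{proof}
(1) The map $h\mapsto g\cdot h$ from $A$ to the ring of continuous functions
$S\to\F$ is surjective, because $(g,g')$ is so, and its kernel is $J^S$. If
$h\in J^S$, then $h^3\in2J^S\subseteq2A$. Therefore every homomorphism $A\to\F$
vanishes on $J^S$, and the assertion follows by Stone duality.

(2) Let $\psi\colon A\to E$ be a homomorphism. As $2E^S\subseteq A$, the formula
$\bar\psi(h)=\psi(2h)/2$ extends $\psi$ to a homomorphism
$\bar\psi\colon E^S\to\mathbb R$. The subsets $T\subseteq S$ whose characteristic
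function satisfies $\bar\psi(1_T)=1$ form an ultrafilter $U$. Two functions that
agree on a member of $U$ have the same image under $\bar\psi$.

A non-negative element of $\Z^S$ is a sum of four squares, so $\bar\psi$ is
monotone on $\Z^S$. Given $n\in\Z^S$, choose an integer $N>|\bar\psi(n)|$ and let
$T$ be the set where $|n|\geq N$. From $n^2\geq N^21_T$ we get $T\notin U$. Hence
$n$ is bounded on a member of $U$, and so constant on a smaller one. This shows
that $U$ is countably complete and that $\bar\psi$ is evaluation at $U$ on
$\Z^S$. On constant functions $\bar\psi$ is the unique homomorphism
$E\to\mathbb R$. Since $E^S=\Z^S+\Z^St+\Z^St^2$, we conclude that $\psi=\ev_U$.

(3) For $h\in A$ the function $g\cdot h$ is continuous. Its value at $U$-almost
every point is therefore its value at $\lim U$. Likewise, the value of
$g'\cdot h=g\cdot h\cdot\sigma$ at $U$-almost every point is the value of
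$g\cdot h$ at $\lim\sigma(U)$.

Finally, the principal ultrafilter at $p$ provides a lifting of $p$ along $g$.
\end{proof}

\begin{lemma}\label{l:image}
Let $P$ be a $g$-projective ring and $u\colon A(S,\sigma)\to P$ a homomorphism.
Denote by $C_u\subseteq S$ the set of points that factor through $u$. Then:
\begin{enumerate}
\item $C_u$ is closed and has at most $2^{|P|}$ elements.
\item For each $p\in C_u$ there is a countably complete ultrafilter $U$ on $S$
  with $\lim U=p$ and $\lim\sigma(U)\in C_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
The homomorphisms $P\to\F$ form a closed subspace of $\F^P$, and $C_u$ is its
image under the continuous map $k\mapsto k\cdot u$. This gives (1). For (2),
write $p=k\cdot u$ and choose $l\colon P\to E$ with $g\cdot l=k$. By
Lemma~\ref{l:points} we have $l\cdot u=\ev_U$ for some $U$, with $\lim U=p$ and
$\lim\sigma(U)=(g'\cdot l)\cdot u\in C_u$.
\end{proof}

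\section{Orthogonal factorisations}\label{sec:orth}

A closed set of ordinals that contains $0$ and is stable under successors cannot
stop. Playing completeness against an unconstrained operation in this way is a
familiar method of refuting the solution set condition; compare~\cite{AR88}. The
rings of \S\ref{sec:ring} let us do it with a single morphism.

\begin{thm}\label{thm:ofs}
If $g$ fibrantly generates an \ofs\ on the category of commutative rings, then
there is a measurable cardinal.
\end{thm}
\begin{proof}
Let $\Z\to P\to\F$ be the factorisation of $\Z\to\F$, and suppose that there are
no measurable cardinals. Then every countably complete ultrafilter is principal,
so $\Z\to A(S,\sigma)$ belongs to ${}^\perp g$ by Lemma~\ref{l:points}.

Take a cardinal $\theta>2^{|P|}$. Let $S=\theta+1$ have the order topology, and
put $\sigma(\gamma)=\min(\gamma+1,\theta)$. The point
$0\colon A(S,\sigma)\to\F$ lifts along $P\to\F$ to a homomorphism $u$. By
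Lemma~\ref{l:image}, $C_u$ is a closed set that contains $0$ and is stable under
$\sigma$. Thus $C_u=S$, which has more than $2^{|P|}$ elements, a contradiction.
\end{proof}

\begin{cor}\label{cor:ofs}
If every morphism of every locally finitely presentable category fibrantly
generates an \ofs, then there is a proper class of measurable cardinals.
\end{cor}
\begin{proof}
Suppose that $\Bbbk$ is an infinite field with no measurable cardinal above
$|\Bbbk|$. Consider the two-sorted variety whose objects consist of a Boolean
algebra $A_0$, a commutative $\Bbbk$-algebra $A_1$, and two Boolean homomorphisms
$d,d'$ from $A_0$ to the idempotents of $A_1$. Let $(\two\times\two,\Bbbk)$ be
the object whose structure maps are the two projections. The projections also
give two morphisms $m,m'\colon(\two\times\two,\Bbbk)\to(\two,0)$. Morphisms into
the codomain are homomorphisms $A_0\to\two$, morphisms into the domain are
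homomorphisms $A_1\to\Bbbk$, and $m$ and $m'$ act by composition with $d$ and
$d'$.

In place of $A(S,\sigma)$ use the algebra of clopen subsets of $S$ together with
$\Bbbk^S$, where $d(T)=1_T$ and $d'(T)=1_T\cdot\sigma$. A homomorphism
$\Bbbk^S\to\Bbbk$ is evaluation at a $|\Bbbk|^+$-complete ultrafilter, and hence
at a point. The proofs of Lemma~\ref{l:image} and Theorem~\ref{thm:ofs}, with
$m,m'$ in place of $g,g'$, now show that $m$ does not fibrantly generate an \ofs.
\end{proof}

\section{Weak factorisations}\label{sec:weak}

In the presence of a measurable cardinal $\kappa$, the set $C_u$ of the previous
section may stop at $\kappa$, for $\kappa$ is a countably complete limit of
smaller ordinals. In this section we replace the space of ordinals by a space of
ultrafilters, which has many more points at each limit stage.

\subsection{Tame ultrafilters}

\begin{df}
Let $\mu$ be a non-zero cardinal and $\delta$ a limit ordinal. An ultrafilter on
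$\mu\times\delta$ is \emph{bounded} if it contains $\mu\times\gamma$ for some
$\gamma<\delta$. An ultrafilter $p$ on $\mu\times\delta$ is \emph{tame} if there
are bounded ultrafilters $(p_i)_{i\in I}$ and a countably complete ultrafilter
$U$ on $I$ such that
\begin{equation}
T\in p\quad\Longleftrightarrow\quad\{i\in I:T\in p_i\}\in U.
\end{equation}
The pair $(\mu,\delta)$ is \emph{tame} if every ultrafilter on $\mu\times\delta$
is tame.
\end{df}

Neither $p$ nor the $p_i$ are assumed to be countably complete.

\begin{rmk}\label{rmk:retract}
If $(\mu,\delta)$ is tame and $1\leq\mu'\leq\mu$, then $(\mu',\cf\delta)$ is
tame. For, $\mu'\times\cf\delta$ is a retract of $\mu\times\delta$ by a
retraction that sends bounded ultrafilters to bounded ones.
\end{rmk}

\begin{rmk}\label{rmk:star}
Suppose that $p$ is tame. Let $j\colon V\to M$ be the ultrapower embedding of
$U$, and $p^*\in M$ the element represented by $(p_i)$. By \L o\'s's theorem,
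$p^*$ is, in $M$, a bounded ultrafilter on $j(\mu)\times j(\delta)$, and
$j(T)\in p^*$ for all $T\in p$.
\end{rmk}

\begin{prop}\label{prop:tame}
Let $\mu$ be either $1$ or an infinite cardinal. If $\Z\to\F^\mu$ has a
$g$-factorisation, then $(\mu,\delta)$ is tame for some regular cardinal
$\delta$.
\end{prop}
\begin{proof}
Let $\Z\to P\to\F^\mu$ be the factorisation and $\theta$ an infinite cardinal
larger than $2^{|P|}$. By Remark~\ref{rmk:retract} it suffices to find a limit
ordinal $\delta<\theta$ with $(\mu,\delta)$ tame. Assume that there is none.

Let $S$ be the Stone space of ultrafilters on $\mu\times\theta$, in which we
identify elements with principal ultrafilters. The \emph{height}
$\operatorname{ht}(p)$ of $p\in S$ is the least $\gamma\leq\theta$ with
$\mu\times\gamma\in p$. Fix a function $\pi\colon\mu\to\mu$ all of whose fibres
have cardinality $\mu$. If $\operatorname{ht}(p)<\theta$, define $\sigma(p)$ as
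the image of $p$ under
\begin{equation}
\mu\times\theta\longrightarrow\mu\times\theta\qquad
(\xi,\gamma)\mapsto(\pi(\xi),\operatorname{ht}(p)),
\end{equation}
and otherwise put $\sigma(p)=p$.

The points $(\xi,0)$ define a homomorphism $A(S,\sigma)\to\F^\mu$. Since
$A(S,\sigma)$ is $g$-projective, it lifts to $u\colon A(S,\sigma)\to P$. We show
by induction that $\mu\times\{\gamma\}\subseteq C_u$ for all $\gamma<\theta$,
which contradicts the bound of Lemma~\ref{l:image}. For $\gamma=0$ this holds by
the choice of $u$.

Suppose that $(\xi,\gamma)\in C_u$. This point is isolated, so the only
ultrafilter on $S$ that converges to it is principal. By Lemma~\ref{l:image},
$C_u$ contains $\sigma(\xi,\gamma)=(\pi(\xi),\gamma+1)$. As $\pi$ is surjective,
this settles the successor step.

Finally, let $\delta<\theta$ be a limit ordinal with
$\mu\times\delta\subseteq C_u$, and let $\xi<\mu$. Denote by $O\subseteq S$ the
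open set of ultrafilters that contain $\pi^{-1}(\xi)\times\delta$. It is
contained in $C_u$, because $C_u$ is closed. By assumption, some $p\in O$ is not
tame as an ultrafilter on $\pi^{-1}(\xi)\times\delta\cong\mu\times\delta$.

Let $U$ be the ultrafilter that Lemma~\ref{l:image} provides for $p$. It contains
$O$, as it converges to $p$. It does not contain
$\{q\in O:\operatorname{ht}(q)<\delta\}$, for otherwise $p$ would be tame. Hence
it contains $\{q\in O:\operatorname{ht}(q)=\delta\}$. On this set $\sigma$ has
the constant value $(\xi,\delta)$, so $(\xi,\delta)=\lim\sigma(U)\in C_u$,
completing the induction.
\end{proof}

The proposition does not say that $\delta$ grows with $\mu$. The next lemma shows
what happens if it does not. An embedding $j$ is \emph{continuous} at a limit
ordinal $\gamma$ if $j[\gamma]$ is cofinal in $j(\gamma)$.

\begin{lemma}\label{l:disc}
Suppose that $(\mu,\delta)$ is tame, and let $\theta$ be a singular cardinal of
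cofinality $\delta$ with $\theta^+\leq\mu$. Then some ultrapower embedding is
discontinuous at $\theta^+$.
\end{lemma}
\begin{proof}
Choose an increasing sequence of infinite cardinals
$(\rho_\beta)_{\beta<\delta}$ cofinal in $\theta$, and injections
$e_\eta\colon\eta\to\theta$ for $\eta<\theta^+$. Consider the following subsets
of $[\theta^+]^{<\omega}\times\delta$, where $\xi<\theta^+$.
\begin{gather}
G=\{(a,\beta):e_\eta(\zeta)<\rho_\beta\text{ for all }\zeta<\eta\text{ in }a\}\\
T_\xi=\{(a,\beta):\xi\in a\}
\end{gather}
They have the finite intersection property, so they belong to an ultrafilter
$p$. It is tame by Remark~\ref{rmk:retract}. Let $j\colon V\to M$ and $p^*$ be as
in Remark~\ref{rmk:star}, and choose $\alpha<j(\delta)$ such that $\beta<\alpha$
for $p^*$-almost all $(a,\beta)$.

Let $H\in M$ be the set of those $\xi<j(\theta^+)$ such that $\xi\in a$ for
$p^*$-almost all $(a,\beta)$. It contains $j[\theta^+]$. If $\zeta<\eta$ are in
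$H$, some $(a,\beta)\in j(G)$ has $\zeta,\eta\in a$ and $\beta<\alpha$, whence
$j(e)_\eta(\zeta)<j(\rho)_\alpha$. Computing in $M$, each proper initial segment
of $H$ therefore has cardinality at most $j(\rho)_\alpha$, and
$|H|\leq j(\rho)_\alpha^+<j(\theta)$. As $j(\theta^+)$ is regular in $M$, the set
$H$ is bounded in it, and so is $j[\theta^+]$.
\end{proof}

\subsection{The strength of fibrant generation}

\begin{thm}\label{thm:main}
The following statements are equiconsistent over \zfc.
\begin{enumerate}
\item\label{i:all} Every set of morphisms in every locally presentable category
  fibrantly generates a \wfs\ and an \ofs.
\item\label{i:g} The homomorphism~\eqref{eq:g} fibrantly generates a \wfs\ on the
  category of commutative rings.
\item\label{i:o} There is a proper class of cardinals $\kappa$ with
  $o(\kappa)\geq\kappa^{++}$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly \eqref{i:all} implies \eqref{i:g}. It remains to obtain a model of
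\eqref{i:o} from \eqref{i:g}, and a model of \eqref{i:all} from \eqref{i:o}. Any
model of \zfc\ with a proper class of capturing cardinals satisfies all three
statements, by Theorem~\ref{thm:exist} and Remark~\ref{rmk:order}. We may
therefore assume that there is no transitive set model of this kind, so that the
core model $K$ of Appendix~\ref{sec:core} is available.

If \eqref{i:o} holds, then $K$ has a proper class of capturing cardinals by
Theorem~\ref{thm:K}\eqref{k:capt}, and so it satisfies \eqref{i:all}.

Assume \eqref{i:g} and let $\lambda$ be an infinite cardinal.
Proposition~\ref{prop:tame}, applied to $\mu=\beth_{\lambda^+}$, gives a regular
$\delta$ with $(\mu,\delta)$ tame. If $\delta\leq\lambda$, then
$\theta=\beth_{\lambda+\delta}$ is a singular strong limit cardinal of cofinality
$\delta$ with $\theta^+\leq\mu$. Lemma~\ref{l:disc} then contradicts
Lemma~\ref{l:cont}. Thus $\delta>\lambda$. The pair $(1,\delta)$ is tame, so $K$
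satisfies $o(\delta)\geq\delta^{++}$ by Proposition~\ref{prop:lower}. Since
$\lambda$ was arbitrary, $K$ satisfies \eqref{i:o}.
\end{proof}

\begin{cor}\label{cor:sch}
The following statements are equiconsistent over \zfc.
\begin{enumerate}
\item The homomorphism $\Z\to\F$ has a $g$-factorisation.
\item There is a cardinal $\kappa$ with $o(\kappa)\geq\kappa^{++}$.
\item The Singular Cardinal Hypothesis fails.
\end{enumerate}
\end{cor}
\begin{proof}
The last two are equiconsistent by Gitik's theorem~\cite{Gi1,Gi2}. For the first
two we may again assume that $K$ is available. If (2) holds, then $K$ has a
capturing cardinal, and it satisfies (1) by Proposition~\ref{prop:stop}, with
rings regarded as presheaves on the countable category of finitely generated
polynomial rings. If (1) holds, then $K$ satisfies (2) by
Proposition~\ref{prop:tame}, with $\mu=1$, and Proposition~\ref{prop:lower}.
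\end{proof}

\begin{rmk}
The strength of the assertion that every set of morphisms fibrantly generates an
\ofs\ lies between that of a proper class of measurable cardinals
(Corollary~\ref{cor:ofs}) and that of Theorem~\ref{thm:main}\eqref{i:o}. We have
not closed this gap. The ring used in Proposition~\ref{prop:tame} is
$g$-projective, but its liftings need not be unique.
\end{rmk}

\section{Lax orthogonal factorisations}\label{sec:lax}

Although \lofs s lie between \ofs s and \wfs s, Theorem~\ref{thm:exist} has no
counterpart for them.

Let $m$ be a morphism in a category $\C$ enriched in the category $\Ord$ of
posets. Following~\cite[\S\S5--6]{CLF}, a \emph{\kz-lifting operation} from $f$
to $m$ assigns to each square $f\to m$ its least diagonal filler, and is required
to be monotone in the square. The morphisms $f$ that admit one are the objects of
a category ${}^{\pitchfork_\kz}m$ over $\C^\two$. Its morphisms are the squares
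$f'\to f$ such that composition with them preserves least fillers. We say that
$m$ \emph{fibrantly \kz-generates} a \lofs\ $(\mathsf L,\mathsf R)$ if the
category of coalgebras of the comonad $\mathsf L$ is isomorphic to
${}^{\pitchfork_\kz}m$ over $\C^\two$.

An \emph{ordered graph} consists of a poset of edges and a poset of vertices,
with monotone source and target maps $\partial_0$ and $\partial_1$. Ordered
graphs form a locally finitely presentable $\Ord$-category. The argument below is
a form of the classical fact that the power set functor has no terminal
coalgebra.

\begin{thm}
There is a morphism of finite ordered graphs that does not fibrantly \kz-generate
any \lofs.
\end{thm}
\begin{proof}
Let $B$ have one vertex and poset of edges $\two=(0\leq1)$. Let $D$ have poset of
vertices $\two$ and poset of edges $\{(x,y,z)\in\two^3:x\leq z\}$, where
$(x,y,z)$ has source $y$ and target $z$. Define $m\colon D\to B$ on edges by
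$(x,y,z)\mapsto x$.

A morphism $A\to B$ is an up-closed set $T$ of edges of $A$. A lifting of it along
$m$ is an up-closed set of vertices that contains $\partial_1(T)$. There is a
least one, ${\uparrow}\partial_1(T)$, and it depends monotonically on $T$. Thus
each $\emptyset\to A$ is an object of ${}^{\pitchfork_\kz}m$.

Suppose that $m$ fibrantly \kz-generates a \lofs, and let $\emptyset\to P$ be the
cofree coalgebra on $\emptyset\to1$. Then each $A$ has a morphism
$u\colon A\to P$ that preserves least fillers. This means that
\begin{equation}\label{eq:bc}
u^{-1}({\uparrow}\partial_1(T))={\uparrow}\partial_1(u^{-1}(T))
\end{equation}
for all up-closed sets $T$ of edges of $P$. Let $A$ be the discretely ordered
graph whose vertices are the elements of an ordinal $\theta$, with one edge
$(\gamma,\alpha)$ from $\gamma$ to $\alpha$ whenever $\gamma<\alpha$.

We show, by induction on $\alpha$, that $u(\alpha)\leq u(\beta)$ implies
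$\alpha\leq\beta$. Given $\gamma<\alpha$, apply~\eqref{eq:bc} to
$T={\uparrow}u(\gamma,\alpha)$. The left hand side contains $\beta$, so there is
$\gamma'<\beta$ with $u(\gamma,\alpha)\leq u(\gamma',\beta)$. Taking sources we
get $u(\gamma)\leq u(\gamma')$, and hence $\gamma\leq\gamma'<\beta$. As
$\gamma<\alpha$ was arbitrary, $\alpha\leq\beta$. Therefore $u$ is injective on
vertices, which is impossible for large $\theta$.
\end{proof}

\appendix
\section{The core model}\label{sec:core}

This appendix assumes familiarity with iterated ultrapowers. We use the core model
of Mitchell and Jensen only through the following known facts.

\begin{thm}\label{thm:K}
Suppose that no transitive set model of \zfc\ has a proper class of capturing
cardinals. Then there is a definable inner model $K$ of \zfc\ with the following
properties.
\begin{enumerate}
\item\label{k:gch} In $K$ the Generalised Continuum Hypothesis holds, and the
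  Mitchell order on the normal measures on each cardinal is linear.
\item\label{k:it} If $j\colon V\to M$ is an ultrapower embedding, its restriction
  $K\to K^M$ is the map of an iterated ultrapower by normal measures, with
  strictly increasing critical points.
\item\label{k:max} A normal $K$-ultrafilter $W$ with $\Ult(K,W)$ well-founded
  belongs to $K$.
\item\label{k:cov} If $\theta$ is a singular strong limit cardinal, then
  $(\theta^+)^K=\theta^+$.
\item\label{k:capt} If $o(\kappa)\geq\kappa^{++}$, then $\kappa$ is capturing
  in $K$.
\end{enumerate}
\end{thm}

For the first four items see~\cite{Mi84,MiH,Zeman}. They hold, with extenders in
place of measures in~\eqref{k:it}, as long as there is no inner model with a
strong cardinal. The last item combines two facts. One is Mitchell's theorem that
$o(\kappa)\geq\kappa^{++}$ passes down to $K$. The other is the observation, for
which see~\cite{HH}, that such cardinals are capturing in the canonical models:
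each subset of $\kappa^+$ appears in a level of $K$ below $\kappa^{++}$, the
indices of the measures on $\kappa$ are cofinal in $\kappa^{++}$, and the
ultrapower by a measure contains all the levels below its index.

Our hypothesis rules out inner models with strong cardinals. It also ensures that
each total extender of $K$ is equivalent to a normal measure. Otherwise, in $K$,
some $\kappa$ would be the critical point of an embedding whose target contains
the derived normal measure. Such a $\kappa$ is an inaccessible limit of cardinals
$\alpha$ with $o(\alpha)=\alpha^{++}$, so $V_\kappa^K$ would violate the
hypothesis.

From now on we assume the hypothesis of Theorem~\ref{thm:K}. We write an
iteration as in~\eqref{k:it} in the form $i_{\xi,\nu}\colon K_\xi\to K_\nu$, for
$\xi\leq\nu\leq\Theta$. Here $K_0=K$, and $K_{\nu+1}$ is the ultrapower of
$K_\nu$ by one of its normal measures, which lives on the cardinal $\kappa_\nu$.
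We shall need three standard properties of such iterations~\cite{Kunen,MiH}.
\begin{itemize}
\item Every iterate of $K$ is well-founded.
\item Each element of $K_\nu$ has the form $i_{0,\nu}(f)(a)$, with $f\in K$ and
  $a$ a finite subset of $\{\kappa_\xi:\xi<\nu\}$.
\item An iteration $i$ of a model $N$ can be \emph{copied} along an elementary
  embedding $e\colon N\to N'$. This yields an iteration $i'$ of $N'$ and an
  elementary embedding $e'$ between the final models, with $e'\cdot i=i'\cdot e$.
  If the critical points of $i$ are above $\alpha$, those of $i'$ are above
  $e(\alpha)$.
\end{itemize}

\begin{lemma}\label{l:cont}
Ultrapower embeddings are continuous at each regular cardinal that is not
measurable in $K$. In particular, they are continuous at $\theta^+$ for each
singular strong limit cardinal $\theta$.
\end{lemma}
\begin{proof}
The ultrapower map of a normal measure on $\kappa$ is continuous at each regular
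cardinal other than $\kappa$. The first assertion follows by induction along the
iteration of Theorem~\ref{thm:K}\eqref{k:it}. For the second, $\theta^+$ is a
successor cardinal of $K$ by Theorem~\ref{thm:K}\eqref{k:cov}.
\end{proof}

The next lemma is the device behind Mitchell's lower bounds in~\cite{Mi84}. We
include a proof of the form that we need.

\begin{lemma}\label{l:used}
Let $j\colon V\to M$ be an ultrapower embedding. None of the measures used in the
iteration $K\to K^M$ belongs to $M$.
\end{lemma}
\begin{proof}
Let $W$ be the measure used at stage $\nu$, and $\alpha=\kappa_\nu$. The models
$K_\nu$, $K_{\nu+1}$ and $K^M$ have the same subsets of $\alpha$, and the last two
have the same sets of subsets of $\alpha$. Thus $W$ is a normal
$K^M$-ultrafilter. It is not in $K^M$, because no measure belongs to its own
ultrapower. By Theorem~\ref{thm:K}\eqref{k:max}, applied in $M$, it suffices to
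show that $\Ult(K^M,W)$ is well-founded.

The class $K_{\nu+1}$ is definable in $K_\nu$ from $W$, so $i_{\nu,\nu+1}$
restricts to an elementary embedding
\begin{equation}
e\colon K_{\nu+1}\longrightarrow\Ult(K_{\nu+1},i_{\nu,\nu+1}(W)).
\end{equation}
Copying the rest of the iteration along $e$, we obtain an elementary embedding
$e'$ of $K^M$ into an iterate of $K$. For $Z\subseteq\alpha$ in $K^M$ we have
$e'(Z)=e(Z)$, so $Z\in W$ if and only if $\alpha\in e'(Z)$. Hence
$[f]\mapsto e'(f)(\alpha)$ embeds $\Ult(K^M,W)$ into a well-founded model.
\end{proof}

\begin{prop}\label{prop:lower}
If $\delta$ is regular and $(1,\delta)$ is tame, then $K$ satisfies
$o(\delta)\geq\delta^{++}$.
\end{prop}
\begin{proof}
Apply Remark~\ref{rmk:star} to a uniform ultrafilter on $\delta$. The resulting
$p^*$ is bounded in $j(\delta)$, but concentrates above $j(\gamma)$ for each
$\gamma<\delta$. So $j$ is discontinuous at $\delta$, and $\delta$ is measurable
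in $K$ by Lemma~\ref{l:cont}.

Suppose that $o(\delta)<\delta^{++}$ in $K$. By
Theorem~\ref{thm:K}\eqref{k:gch}, the normal measures on $\delta$ can be listed in
$K$ as $(W_Y)_{Y\subseteq\delta}$. Write $Y\oplus Z$ for the set of ordinals whose
even part codes $Y$ and whose odd part codes $Z$, and define in $K$
\begin{equation}
R=\{Y\oplus Z:Z\in W_Y\}\subseteq\mathcal P(\delta).
\end{equation}
We shall use tameness to place an iterated image of $R$ inside $M$, in
contradiction with Lemma~\ref{l:used}.

Let $D$ be the set of pairs $(\beta,Q)\in K$ with $\beta<\delta$ and
$Q\subseteq\mathcal P(\beta)$. As $\delta$ is inaccessible in $K$, each $\beta$
occurs in fewer than $\delta$ pairs. We may thus identify $D$ with $\delta$ and,
by regularity, the bounded subsets are those on which $\beta$ is bounded. For
functions $f\colon[\delta]^{<\omega}\to\mathcal P(\delta)$ and
$h\colon[\delta]^{<\omega}\to\delta$ in $K$, put
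\begin{gather}
T_f=\{(\beta,Q)\in D:f(a)\cap\beta\in Q\Leftrightarrow f(a)\in R,
\text{ for all }a\in[\beta]^{<\omega}\}\\
G_h=\{(\beta,Q)\in D:h(a)<\beta\text{ for all }a\in[\beta]^{<\omega}\}.
\end{gather}
These sets have the finite intersection property. Indeed, given
$f_1,\dots,f_n$ and finitely many functions $h$, choose $\beta<\delta$ closed
under the latter, and also under the functions that send $(a,b)$ to the least
point where $f_k(a)$ and $f_l(b)$ differ. The sets $f_k(a)$ with
$a\subseteq\beta$ are then determined by their intersections with $\beta$, and we
can take
\begin{equation}
Q=\{f_k(a)\cap\beta:k\leq n,\ a\in[\beta]^{<\omega},\ f_k(a)\in R\}.
\end{equation}

Let $p$ be an ultrafilter on $D$ containing all the $T_f$ and $G_h$. Now let
$j\colon V\to M$ and $p^*$ be given by Remark~\ref{rmk:star} for this $p$. There
is a least ordinal $\alpha$ such that $\beta\leq\alpha$ for $p^*$-almost all
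$(\beta,Q)$, and $\alpha<j(\delta)$. Define in $M$
\begin{equation}
R^*=\{Z\in\mathcal P(\alpha)\cap K^M:Z\cap\beta\in Q
\text{ for $p^*$-almost all }(\beta,Q)\}.
\end{equation}
If $a\in[\alpha]^{<\omega}$, then $a\subseteq\beta\leq\alpha$ for $p^*$-almost
all $(\beta,Q)$. Since $j(G_h)$ and $j(T_f)$ belong to $p^*$, we obtain
\begin{gather}
j(h)(a)<\alpha\label{eq:closed}\\
j(f)(a)\cap\alpha\in R^*\quad\Longleftrightarrow\quad j(f)(a)\in j(R)
\label{eq:guess}
\end{gather}
for all such $a$, and all $h$ and $f$ as above.

Next we locate $\alpha$ in the iteration $K\to K^M=K_\Theta$. Let $\nu$ be least
with $\kappa_\nu\geq\alpha$, or $\nu=\Theta$ if there is no such stage. The map
$i_{\nu,\Theta}$ fixes the ordinals below $\alpha$, and $j(\delta)>\alpha$, so
$i_{0,\nu}(\delta)\geq\alpha$. If this inequality were strict, we could write
$\alpha=i_{0,\nu}(h)(a)$ with $h\colon[\delta]^{<\omega}\to\delta$ in $K$ and
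$a\in[\alpha]^{<\omega}$. Then $j(h)(a)=i_{\nu,\Theta}(\alpha)\geq\alpha$,
against~\eqref{eq:closed}. Therefore $i_{0,\nu}(\delta)=\alpha$. It follows that
$i_{\nu,\Theta}$ moves $\alpha$, so $\nu<\Theta$ and $\kappa_\nu=\alpha$.

Each $Z\subseteq\alpha$ in $K^M$ belongs to $K_\nu$. It therefore has the form
$i_{0,\nu}(f)(a)$, with $f\colon[\delta]^{<\omega}\to\mathcal P(\delta)$ in $K$
and $a\in[\alpha]^{<\omega}$. Then $j(f)(a)=i_{\nu,\Theta}(Z)$, and the
intersection of this set with $\alpha$ is $Z$. By~\eqref{eq:guess} and
elementarity,
\begin{equation}
Z\in R^*\iff i_{\nu,\Theta}(Z)\in j(R)\iff Z\in i_{0,\nu}(R).
\end{equation}
In other words, $i_{0,\nu}(R)=R^*$.

By the choice of $R$, each normal measure on $\alpha$ in $K_\nu$ is
$\{Z:Y\oplus Z\in R^*\}$ for some $Y\subseteq\alpha$ in $K_\nu$. Both $Y$ and
$R^*$ belong to $M$, so all these measures belong to $M$. One of them is the
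measure used at stage $\nu$. This contradicts Lemma~\ref{l:used} and completes
the proof.
\end{proof}

\end{document}
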